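\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Lq}{L^{p'(\cdot)}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Parabolic equations with a rough variable exponent]{Parabolic equations with a rough variable exponent and measure or integrable data: existence and a sharp condition for uniqueness}
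\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for a parabolic equation with a monotone operator of $p(t,x)$-growth and with measure or $L^1$ data. For $L^1$ data, an entropy solution exists for every measurable exponent with $1<\pmin\le p\le\pmax<\infty$. It is unique if the spatial modulus of continuity $\omega$ of $p$ satisfies $\int_0^1 r^{\omega(r)/\pmin}\,\frac{dr}{r}=\infty$; no regularity in time is needed. In dimension $d\ge2$ this condition is optimal: for every concave modulus violating it, there is a $p(t,x)$-Laplace equation having two entropy solutions with the same smooth data. We also obtain weak solutions for discontinuous exponents whose jumps stay below an explicit threshold.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{eq}
\p_t u-\DIV A(t,x,\nabla u)=f\qquad\text{in }\Omega_T:=(0,T)\times\Omega,
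\end{equation}
together with the conditions
\begin{equation}\label{bc}
u=0\quad\text{on }(0,T)\times\p\Omega,\qquad u(0,\cdot)=u_0 .
\end{equation}
The set $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $f$, $u_0$ are integrable functions or finite measures. The operator $A$ is monotone and is modelled on
\begin{equation}\label{model}
A(t,x,\xi)=|\xi|^{p(t,x)-2}\xi ,
\end{equation}
where $p$ is a measurable function with
\begin{equation}\label{bounds}
1<\pmin\le p(t,x)\le\pmax<\infty .
\end{equation}
We ask how much regularity of $p$ is needed for existence, and how much for uniqueness. Two lines of earlier work lead to this question.

The first concerns regular data. Alkhutov and Zhikov constructed weak solutions under \eqref{bounds} alone \cite{AZ10}, and proved uniqueness and the energy equality for log-H\"older continuous exponents \cite{AZ14}. Related existence results, based on compensated compactness, are due to Zhikov and Pastukhova \cite{ZP}. Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} showed that log-H\"older continuity in $x$ alone gives a well-posed problem. For stationary problems, Zhikov \cite{Zh} found that smooth functions remain dense in the energy space under an integral condition that allows an additional double logarithm in the modulus of continuity. For rougher exponents density may fail and the Lavrentiev phenomenon appears, see \cite{BDS}.

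The second concerns irregular data. For constant $p$, weak solutions with measure data go back to \cite{BG,BDGO}, and entropy solutions of parabolic problems to \cite{Pr}. Continuous exponents independent of time are treated in \cite{BWZ,ZZ}. Growth depending on $(t,x)$ is treated in \cite{CGZ}, under a continuity condition in both variables. The closest result to ours is that of Bul\'{\i}\v{c}ek and Wo\'znicki \cite{BW}. They obtained weak solutions and a unique entropy solution when $p$ is measurable in $t$ and log-H\"older continuous in $x$, uniformly in $t$, and they suggested that the spatial assumption might be impossible to avoid.

We show that \emph{entropy solutions exist with no continuity of $p$ at all}, and we find \emph{the exact condition on the spatial modulus of continuity which guarantees their uniqueness} when $d\ge 2$. We also determine, for $d\ge2$ and up to the endpoint, how large the jumps of $p$ may be before entropy solutions cease to be weak solutions.

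For existence, we identify the limit flux by a blow-up argument in which solutions are compared only with affine functions. This is a parabolic version of the div-curl inequality for Young measures of Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM}. For uniqueness, we follow \cite{Zh} in choosing good levels of a Lipschitz truncation. The parabolic Lipschitz truncation \cite{KL,DSSV} averages over different times and so is not suited to our exponents. We replace it by the $L^2$-projection onto Lipschitz functions of $x$. This projection acts at each time separately, and it is compatible with $\p_t$ because it is the gradient of a convex functional. For non-uniqueness, we make a pure diffusion equation imitate the mixing flow of Alberti, Crippa and Mazzucato \cite{ACM}. Running a mixing flow backwards to lose uniqueness is a known device for transport equations \cite{De,CCS}.

The results are stated in Section~\ref{S2}. Existence is proved in Section~\ref{S3}, uniqueness in Section~\ref{S4} and optimality in Section~\ref{S5}. Appendix~\ref{ApA} recalls variable exponent spaces. Appendix~\ref{ApB} contains two quoted theorems and the proof of the truncation lemma.

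\section{Notation, assumptions and main results}\label{S2}
The operators $\nabla$ and $\DIV$ act on $x$. We write $z=(t,x)$ and $p'=p/(p-1)$, and we often shorten $A(t,x,\xi)$ to $A(\xi)$. The spaces $\Lp$ and $\Lq$ are taken over $\Omega_T$, see Appendix~\ref{ApA}. Finite Radon measures are denoted by $\mathcal M$, and $\one_E$ is the characteristic function of $E$. The Lebesgue measure is usually omitted from integrals. Constants $C$ may change between lines. Condition \eqref{bounds} is in force throughout.

\subsection{The nonlinearity and the notions of solution}
The structural assumption and the definitions are those of \cite{BW}.

\begin{Ass}\label{assA}
The map $A:\Omega_T\times\R^d\to\R^d$ has the following properties for a.e. $(t,x)$ and all $\xi,\zeta\in\R^d$:
\begin{enumerate}[label=(A\arabic*)]
\item it is measurable in $(t,x)$ and continuous in $\xi$;
\item\label{A2} $|\xi|^{p}+|A(\xi)|^{p'}\le cA(\xi)\cdot\xi+h$, with a constant $c>0$ and $h\in L^\infty(\Omega_T)$;
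\item\label{A3} $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge0$;
\item $A(0)=0$.
\end{enumerate}
\end{Ass}
In particular $A(\xi)\cdot\xi\ge0$. By \ref{A2} and the Young inequality, $|A(\xi)|\le C(1+|\xi|^{p-1})$ and
\begin{equation}\label{young}
(F-A(\xi))\cdot(\xi-\zeta)\le C\big(1+|\zeta|^{p}+|F|^{p'}\big)\qquad\text{for all }\xi,\zeta,F\in\R^d,
\end{equation}
where $C$ depends only on $c$, $\|h\|_\infty$, $\pmin$ and $\pmax$.

For $k>0$ let $T_k(s):=\max\{-k,\min\{s,k\}\}$ and $G_k(s):=\int_0^sT_k$. Then
\begin{equation}\label{Gk}
k|s|-k^2/2\le G_k(s)\le k|s| .
\end{equation}
Let $\mathcal T$ be the set of $u\in L^\infty(0,T;L^1(\Omega))$ with $T_k(u)\in L^1(0,T;W^{1,1}_0(\Omega))$ for all $k>0$. For $u\in\mathcal T$ we define $\nabla u:=\nabla T_k(u)$ on $\{|u|<k\}$.

\begin{Def}[Weak solutions]
Let $f\in\mathcal M(\Omega_T)$ and $u_0\in\mathcal M(\Omega)$. A weak solution of \eqref{eq}--\eqref{bc} is a function $u\in\mathcal T$ such that $A(\nabla u)\in L^1(\Omega_T;\R^d)$ and, for all $\phi\in C_c^\infty((-\infty,T)\times\Omega)$,
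\begin{equation}\label{weak}
\int_{\Omega_T}-u\,\p_t\phi+A(\nabla u)\cdot\nabla\phi=\int_{\Omega_T}\phi\diff f+\int_\Omega\phi(0)\diff u_0 .
\end{equation}
\end{Def}
This is the second notion of weak solution in \cite{BW}. The first one requires in addition that $u\in L^1(0,T;W^{1,1}_0(\Omega))$.

\begin{Def}[Entropy solutions]
Let $f\in L^1(\Omega_T)$ and $u_0\in L^1(\Omega)$. An entropy solution of \eqref{eq}--\eqref{bc} is a function $u\in\mathcal T$ such that $\nabla T_k(u)\in\Lp$ (hence $A(\nabla T_k(u))\in\Lq$) and
\begin{multline}\label{entropy}
\int_\Omega G_k(u(t)-\phi(t))-\int_\Omega G_k(u_0-\phi(0))+\int_0^t\!\!\int_\Omega A(\nabla u)\cdot\nabla T_k(u-\phi)\\
\le\int_0^t\!\!\int_\Omega(f-\p_t\phi)\,T_k(u-\phi)
\end{multline}
for all $k>0$, all $\phi\in C_c^\infty((-\infty,T)\times\Omega)$ and a.e. $t\in(0,T)$.
\end{Def}

\subsection{Main results}
For weak solutions we only limit the size of the spatial jumps of $p$.

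\begin{Ass}[For weak solutions]\label{assW}
There is $\delta>0$ such that for a.e. $t$ and all $x,y\in\Omega$ with $|x-y|<\delta$,
\[
p(t,x)\le\max\Big\{2,\ \frac{d+1}{d}\,p(t,y)\Big\}-\delta .
\]
\end{Ass}
This holds whenever $p$ is uniformly continuous in $x$, uniformly in $t$, with any modulus. It also holds for every measurable $p$ if $\pmax<\max\{2,\frac{d+1}d\pmin\}$.

\begin{thm}\label{thmW}
Let Assumptions~\ref{assA} and~\ref{assW} hold.
\begin{enumerate}[label=(\roman*)]
\item If $\pmin>\frac{2d}{d+1}$, then \eqref{eq}--\eqref{bc} has a weak solution for all $f\in\mathcal M(\Omega_T)$ and $u_0\in\mathcal M(\Omega)$. If $\pmin>\frac{2d+1}{d+1}$, this solution lies in $L^1(0,T;W^{1,1}_0(\Omega))$.
\item If $f$ and $u_0$ are integrable, then for every $\pmin>1$ there is a weak solution which is also an entropy solution.
\end{enumerate}
\end{thm}

For entropy solutions, a restriction on $p$ enters only in the uniqueness.

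\begin{Ass}[For uniqueness]\label{assE}
There is a non-decreasing $\omega:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{modulus}
|p(t,x)-p(t,y)|\le\omega(|x-y|)\qquad\text{for a.e. $t$ and all }x,y\in\Omega,
\end{equation}
and
\begin{equation}\label{osgood}
\int_0^1r^{\omega(r)/\pmin}\,\frac{\diff r}{r}=\infty .
\end{equation}
\end{Ass}

\begin{thm}\label{thmE}
Let Assumption~\ref{assA} hold, and let $f\in L^1(\Omega_T)$ and $u_0\in L^1(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item For every measurable $p$ satisfying \eqref{bounds}, problem \eqref{eq}--\eqref{bc} has an entropy solution.
\item Under Assumption~\ref{assE}, the entropy solution $u$ is unique and belongs to $C([0,T];L^1(\Omega))$. If $\hat u$ is the entropy solution with data $\hat f,\hat u_0$, then for all $t\in[0,T]$
\begin{equation}\label{contraction}
\|u(t)-\hat u(t)\|_{L^1(\Omega)}\le\|u_0-\hat u_0\|_{L^1(\Omega)}+\|f-\hat f\|_{L^1((0,t)\times\Omega)} .
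\end{equation}
\end{enumerate}
\end{thm}

An exponent that is log-H\"older continuous in $x$, uniformly in $t$, satisfies both assumptions. So these two theorems contain the main results of \cite{BW}. The next theorem shows that the two thresholds are the right ones, already for the model operator.

\begin{thm}\label{thmS}
Let $d\ge2$, let $\Omega$, $T$ and $1<\pmin<\pmax<\infty$ be arbitrary, and let $A$ be given by \eqref{model}.
\begin{enumerate}[label=(\roman*)]
\item Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing and concave, and suppose that \eqref{osgood} fails. Then there are $p$ satisfying \eqref{bounds} and \eqref{modulus}, and $u_0\in C_c^\infty(\Omega)$, such that \eqref{eq}--\eqref{bc} with $f=0$ has two different bounded entropy solutions. This problem has no entropy solution in $C([0,T];L^1(\Omega))$.
\item Let $\pmax>\max\{2,\frac{d+1}d\pmin\}$. Then there are $p$ satisfying \eqref{bounds} and $f\in L^1(\Omega_T)$ such that no entropy solution of \eqref{eq}--\eqref{bc} with $u_0=0$ is a weak solution.
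\end{enumerate}
\end{thm}

For example, let $d\ge 2$ and $\omega(r)=K\log\log(1/r)/\log(1/r)$ near $0$. Uniqueness holds for all exponents with this modulus if and only if $K\le\pmin$.

The exponent in Theorem~\ref{thmS}(i) is smooth in $x$ at every fixed time. The loss of uniqueness is therefore not caused by a Lavrentiev gap on some time slice.

Three points are not settled here: optimality for $d=1$, the case of equality in Theorem~\ref{thmS}(ii), and whether the problem constructed there has weak solutions that violate \eqref{entropy}.

\section{Existence of weak and entropy solutions}\label{S3}
One approximation serves for Theorem~\ref{thmW} and Theorem~\ref{thmE}(i). Assumption~\ref{assW} is used only in Section~\ref{Sweak}.

\subsection{Approximate problem}\label{Sapprox}
Choose bounded functions $f^n$, $u_0^n$ with $\|f^n\|_1+\|u^n_0\|_1\le C$ which converge to $f$, $u_0$ when tested with bounded continuous functions. For integrable data we require convergence in $L^1$. Put
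\[
q:=\max\{2,\pmax\},\qquad M_n:=1+\|u_0^n\|_\infty+T\|f^n\|_\infty,
\]
and take any $\eps_n>0$ with $\eps_n^{q'-1}M_n\to0$. Let $I_1\supset I_2\supset\dots$ be closed intervals with $|I_n|\to0$, and let $\theta_n(t):=1-\one_{I_n}(t)$. These intervals are needed only in Section~\ref{S5}; for the existence theorems we take them empty. We solve
\begin{equation}\label{approx}
\p_tu^n-\DIV B^n=f^n,\qquad u^n(0)=u^n_0,
\end{equation}
where
\[
A^n:=A(\nabla u^n),\qquad B^n:=\theta_nA^n+\eps_n|\nabla u^n|^{q-2}\nabla u^n .
\]
This operator is monotone and coercive, with standard $q$-growth. By the classical theory \cite{Li}, there is a solution $u^n\in L^q(0,T;W^{1,q}_0(\Omega))\cap C([0,T];L^2(\Omega))$ with $\p_tu^n\in L^{q'}(0,T;W^{-1,q'}(\Omega))$. The usual chain rule in time is valid in this class.

\subsection{Uniform bounds}
\begin{lem}
We have $|u^n|<M_n$, and $B^n-\theta_nA^n\to0$ in $L^{q'}(\Omega_T)$. Moreover,
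\begin{gather}
\sup_t\|u^n(t)\|_{L^1(\Omega)}\le C,\label{L1}\\
\int_{\{|u^n|<k\}}B^n\cdot\nabla u^n+\theta_n\big(|\nabla u^n|^p+|A^n|^{p'}\big)\le Ck\qquad\text{for }k\ge1.\label{trunc}
\end{gather}
\end{lem}
\begin{proof}
The first bound follows by testing with $(\pm u^n-\|u_0^n\|_\infty-t\|f^n\|_\infty)_+$. Testing with $T_k(u^n)$ gives
\begin{equation}\label{energyn}
\int_\Omega G_k(u^n(t))+\int_0^t\!\!\int_\Omega B^n\cdot\nabla T_k(u^n)=\int_\Omega G_k(u^n_0)+\int_0^t\!\!\int_\Omega f^nT_k(u^n)\le Ck .
\end{equation}
With \eqref{Gk} and \ref{A2}, this yields \eqref{L1} and \eqref{trunc}. Taking $k=M_n$, we get $\int|B^n-\theta_nA^n|^{q'}=\eps_n^{q'}\int|\nabla u^n|^q\le C\eps_n^{q'-1}M_n\to0$.
\end{proof}

For $m\in\N$ fix a smooth non-decreasing function $S=S_m$ with $S(s)=s$ on $[-m,m]$ and $S'$ compactly supported. Then
\begin{equation}\label{renorm}
\p_tS(u^n)=\DIV\sigma^n+\mu^n,
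\end{equation}
where $\sigma^n:=S'(u^n)B^n$ and $\mu^n:=S'(u^n)f^n-S''(u^n)B^n\cdot\nabla u^n$. For fixed $m$, the lemma shows that $\sigma^n$ is bounded in $L^{q'}(\Omega_T)$ and $\mu^n$ in $L^1(\Omega_T)$.

\subsection{Convergence of the approximation}
We pass to subsequences without relabelling them.

\begin{lem}\label{lemae}
There is $u\in\mathcal T$ such that $u^n\to u$ a.e. in $\Omega_T$, and $\theta_n\nabla T_k(u^n)\rightharpoonup\nabla T_k(u)$ in $\Lp$ for every $k>0$.
\end{lem}
\begin{proof}
Let $I$ be a component of $(0,T)\setminus I_N$. For $n\ge N$, the functions $S_m(u^n)$ are bounded in $L^{\pmin}(I;W^{1,\pmin}_0(\Omega))$. By \eqref{renorm}, their time derivatives are bounded in $L^1(I;(W_0^{2,d+1}(\Omega))^*)$. By the Aubin--Lions lemma \cite{Si} they are relatively compact in $L^1(I\times\Omega)$. Since $S_m$ is bounded and $|I_N|\to0$, we may assume that $S_m(u^n)$ converges in $L^1(\Omega_T)$ for every $m$.

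By \eqref{L1}, $|\{|u^n|>m\}|\le C/m$. Hence $u^n$ is a Cauchy sequence in measure, and a subsequence converges a.e. The limit $u$ lies in $L^\infty(0,T;L^1(\Omega))$ by the Fatou lemma. Finally, $\theta_nT_k(u^n)\to T_k(u)$ a.e., and this sequence is bounded in $L^{\pmin}(0,T;W_0^{1,\pmin}(\Omega))$ with gradients bounded in $\Lp$. This gives the remaining claims.
\end{proof}

For $k,L\ge1$ we have $|\{|\nabla u^n|>L\}|\le C(|I_n|+k^{-1}+kL^{-\pmin})$. So we may assume that $\nabla u^n$ generates a Young measure $(\nu_z)$, see Lemma~\ref{lemYM}. We apply that lemma with the weights $\theta_n\one_{\{|u^n|<k\}}$, for those $k$ with $|\{|u|=k\}|=0$. By \eqref{trunc}, the function $\int(|\xi|^p+|A(\xi)|^{p'})\diff\nu_z$ is integrable over each set $\{|u|<k\}$. Hence so are
\[
\bar A(z):=\int A(z,\xi)\diff\nu_z(\xi),\qquad\bar D(z):=\int A(z,\xi)\cdot\xi\diff\nu_z(\xi).
\]
Moreover, Lemma~\ref{lemae} gives $\int\xi\diff\nu_z=\nabla u(z)$ a.e.

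\begin{lem}\label{lemlsc}
Let $\phi\in C^1(\R^{d+1})$, $0\le\psi\in L^\infty(\Omega_T)$ and $k>0$, with $|\{|u-\phi|=k\}|=0$. Then
\[
\liminf_{n\to\infty}\int_{\Omega_T}\psi\,B^n\cdot\nabla T_k(u^n-\phi)\ge\int_{\{|u-\phi|<k\}}\psi\,(\bar D-\bar A\cdot\nabla\phi).
\]
\end{lem}
\begin{proof}
The viscous part $(B^n-\theta_nA^n)\cdot\nabla T_k(u^n-\phi)$ is at least $-|B^n-\theta_nA^n||\nabla\phi|$, which tends to $0$ in $L^1$. The integrand $A(z,\xi)\cdot(\xi-\nabla\phi(z))$ is bounded below by \eqref{young}. It remains to apply Lemma~\ref{lemYM}(a) with the weights $\psi\theta_n\one_{\{|u^n-\phi|<k\}}$.
\end{proof}

\subsection{Identification of the weak limits}
\begin{lem}\label{lemid}
We have $\bar A=A(\nabla u)$ and $\bar D=A(\nabla u)\cdot\nabla u$ a.e. in $\Omega_T$.
\end{lem}
\begin{proof}
It is enough to prove
\begin{equation}\label{divcurl}
\bar D\le\bar A\cdot\nabla u\qquad\text{a.e.}
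\end{equation}
Indeed, integrating \ref{A3} with respect to $\nu_z$ gives $\bar D-\bar A\cdot\zeta-A(\zeta)\cdot(\nabla u-\zeta)\ge0$ for all $\zeta\in\R^d$. The choice $\zeta=\nabla u(z)$ turns \eqref{divcurl} into an equality. Then $(\bar A-A(\zeta))\cdot(\nabla u-\zeta)\ge0$ for all $\zeta$. Letting $\zeta\to\nabla u(z)$ along rays, we get $\bar A=A(\nabla u)$.

Fix $m$, and let $v^n:=S_m(u^n)$ and $v:=S_m(u)$. We may assume that $\sigma^n\rightharpoonup\sigma$ in $L^{q'}$, and that $\mu^n\to\mu$ and $|\sigma^n|+|\mu^n|\to\Lambda$ weakly$^*$ as measures. Then $\p_tv=\DIV\sigma+\mu$ and $|\mu|\le\Lambda$.

For $z_0=(t_0,x_0)$ let $Q_r:=(t_0-r^2,t_0+r^2)\times B_r(x_0)$. These cylinders are the balls of a doubling metric. Hence almost every $z_0\in\{|u|<m\}$ has the following properties:
\begin{itemize}
\item it is a Lebesgue point, with respect to $Q_r$, of $v$, $\nabla v$, $\sigma$, $\one_{\{|u|<m\}}\bar A$ and $\one_{\{|u|<m\}}\bar D$;
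\item $\nabla v(z_0)=\nabla u(z_0)=:\xi_0$;
\item $\Lambda(\overline{Q_r})\le C_0|Q_r|$ for small $r$, with $C_0=C_0(z_0)$.
\end{itemize}
Fix such a point. Let $c_r$ be the mean of $v$ over $Q_r$, and put $\ell_r(x):=c_r+\xi_0\cdot(x-x_0)$. We claim that
\begin{equation}\label{diff}
\int_{Q_r}|v-\ell_r|=o(r)\,|Q_r|\qquad\text{as }r\to0 .
\end{equation}
Let $\varrho_r$ be a standard mollifier supported in $B_r(x_0)$, and set $a(t):=\int(v(t)-\ell_r)\varrho_r$. The Poincar\'e inequality in $x$ gives
\[
\int_{Q_r}|v-\ell_r-a|\le Cr\int_{Q_r}|\nabla v-\xi_0|=o(r)|Q_r| .
\]
In particular, the mean of $a$ over $(t_0-r^2,t_0+r^2)$ is $o(r)$. By the equation for $v$, the essential oscillation of $a$ on this interval is at most
\[
Cr^{-d-1}\int_{Q_r}|\sigma-\sigma(z_0)|+Cr^{-d}\Lambda(Q_r)=o(r).
\]
This proves \eqref{diff}.

Fix $\alpha>0$ and choose $k\in(\alpha r,2\alpha r)$ with $|\{|u-\ell_r|=k\}|=0$. Since $c_r\to u(z_0)$, for small $r$ we have $|\ell_r|+k<m$ on $Q_r$. So the sets $\{|v^n-\ell_r|<k\}$ and $\{|u^n-\ell_r|<k\}$ coincide in $Q_r$, and on them $v^n=u^n$ and $\sigma^n=B^n$. The corresponding sets for $v$ and $u$ coincide as well.

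Take $\psi\in C_c^\infty(Q_r)$ with $0\le\psi\le1$, $\psi=1$ on $Q_{r/2}$ and $r|\nabla\psi|+r^2|\p_t\psi|\le C$. Testing \eqref{renorm} with $\psi T_k(v^n-\ell_r)$, we obtain
\begin{align*}
\int\psi B^n\cdot\nabla T_k(u^n-\ell_r)&=\int G_k(v^n-\ell_r)\p_t\psi+\int T_k(v^n-\ell_r)(\psi\mu^n-\sigma^n\cdot\nabla\psi)\\
&\le\frac{C\alpha}r\int_{Q_r}|v^n-\ell_r|+C\alpha\int_{Q_r}\big(|\sigma^n|+|\mu^n|\big).
\end{align*}
We let $n\to\infty$ and use Lemma~\ref{lemlsc} and \eqref{diff}. This gives
\[
\int_{\{|u-\ell_r|<k\}}\psi\,(\bar D-\bar A\cdot\xi_0)\le C\alpha\,(C_0+o(1))|Q_r| .
\]
By \eqref{diff}, $|Q_r\cap\{|u-\ell_r|\ge k\}|=o(|Q_r|)$. As $z_0$ is a Lebesgue point, the left-hand side equals $(\bar D(z_0)-\bar A(z_0)\cdot\xi_0)\int\psi+o(|Q_r|)$. We divide by $\int\psi\ge2^{-d-2}|Q_r|$, and let $r\to0$ and then $\alpha\to0$. This proves \eqref{divcurl} at $z_0$. Since $m$ is arbitrary, the lemma follows.
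\end{proof}

\subsection{Existence of a weak solution}\label{Sweak}
Let $I_n=\emptyset$. Suppose that $\{u^n\}$ and $\{A^n\}$ are equi-integrable. Then $u^n\to u$ in $L^1(\Omega_T)$, and $B^n\rightharpoonup A(\nabla u)$ in $L^1(\Omega_T)$ by Lemmas~\ref{lemYM}(b) and~\ref{lemid}. So \eqref{weak} follows from \eqref{approx}.

\begin{rem}\label{rembdd}
For bounded data we may take $f^n=f$ and $u_0^n=u_0$. Then $u^n$ is uniformly bounded, and $A^n$ is bounded in $\Lq$. So for every $p$ there is a bounded weak solution with $\nabla u\in\Lp$.
\end{rem}

We now check equi-integrability under Assumption~\ref{assW}. For $k\ge1$ put
\[
e_k(t):=k+\int_{\{|u^n(t)|<2k\}}\big(|\nabla u^n|^p+|A^n|^{p'}\big)\diff x,\qquad\text{so that}\quad\int_0^Te_k\le Ck .
\]
Extend $u^n$ by zero, and cover $\Omega$ by finitely many cubes that meet $\Omega$ and have diameter less than $\delta$. Fix such a cube $Q$ and a time $t$. Let $a$ be the largest element of $\pmin+\frac\delta4\N_0$ with $a\le\inf_{Q\cap\Omega}p(t,\cdot)$, and let $b:=\max\{2,\frac{d+1}da\}$. Then $p(t,\cdot)\le b-\delta/2$ on $Q\cap\Omega$. Only finitely many values of $a$ occur, so the Gagliardo--Nirenberg inequality
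\[
\int_Q|w|^{\frac{d+1}da}\le C\|w\|_{L^1(Q)}^{a/d}\Big(\int_Q|\nabla w|^a+\|w\|^a_{L^1(Q)}\Big)
\]
holds with a uniform constant. We apply it to $w=T_k(u^n(t))$ and use \eqref{L1}; if $b=2$, we use \eqref{L1} alone. In both cases
\begin{equation}\label{level}
k^b\,|Q\cap\{|u^n(t)|\ge k\}|\le Ce_k(t).
\end{equation}
Let $\alpha:=\delta/(2\pmax)$, so that $(1+\alpha)(p-1)\le b-1-\alpha$ on $Q\cap\Omega$. Since
\[
|A^n|\le k^{-1-\alpha}|A^n|^{p'}+k^{(1+\alpha)(p-1)},
\]
the integral of $|A^n(t)|$ over $Q\cap\{k\le|u^n(t)|<2k\}$ is at most $Ck^{-1-\alpha}e_k(t)$. We sum over the cubes, integrate in $t$, and sum over the levels $k,2k,4k,\dots$ to get
\[
\int_{\{|u^n|\ge k\}}|A^n|\le Ck^{-\alpha}.
\]
Together with \eqref{trunc}, this shows that $\{A^n\}$ is equi-integrable.

\begin{proof}[Proof of Theorem~\ref{thmW}]
(i) With $b_0:=\frac{d+1}d\pmin$, estimate \eqref{level} gives $|\{|u^n|\ge k\}|\le Ck^{1-b_0}$. If $\pmin>\frac{2d}{d+1}$, then $b_0>2$. So $\{u^n\}$ is equi-integrable and $u$ is a weak solution.

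If $\pmin>\frac{2d+1}{d+1}$, there is $s>1$ with $s/(\pmin-1)<b_0-1$. On $\{k\le|u^n|<2k\}$ we use
\[
|\nabla u^n|\le k^{-s}|\nabla u^n|^{\pmin}+k^{s/(\pmin-1)} .
\]
Summation over dyadic $k$ shows that $\nabla u^n$ is bounded in $L^1(\Omega_T)$. Hence $\nabla T_k(u)$ is bounded in $L^1(\Omega_T)$ uniformly in $k$, and $u\in L^1(0,T;W_0^{1,1}(\Omega))$.

(ii) Subtracting the identities \eqref{energyn} for $2k$ and for $k$, we find
\[
\int_\Omega(|u^n(t)|-2k)_+\le\int_\Omega(|u^n_0|-k)_++\int_{\{|u^n|>k\}}|f^n| .
\]
The data converge in $L^1$ and $|\{|u^n|>k\}|\le C/k$. So the right-hand side tends to $0$ as $k\to\infty$, uniformly in $n$. Thus $\{u^n\}$ is equi-integrable and $u$ is a weak solution. It is an entropy solution by Proposition~\ref{propE} below.
\end{proof}

\subsection{Existence of an entropy solution}
The following proposition proves Theorem~\ref{thmE}(i).

\begin{prop}\label{propE}
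For integrable data, and for any $\eps_n$ and $I_n$ as in Section~\ref{Sapprox}, the limit $u$ is an entropy solution. The exceptional set of times in \eqref{entropy} does not depend on $k$ and $\phi$.
\end{prop}
\begin{proof}
Testing \eqref{approx} with $T_k(u^n-\phi)$ gives \eqref{entropy} as an equality, with $u^n,B^n,f^n,u^n_0$ in place of $u,A(\nabla u),f,u_0$. Let $t$ be such that $u^n(t)\to u(t)$ a.e. in $\Omega$, and suppose that $|\{|u-\phi|=k\}|=0$. We use the Fatou lemma in the first term. In the third term we use Lemma~\ref{lemlsc} with $\psi=\one_{(0,t)\times\Omega}$, together with Lemma~\ref{lemid}. The other terms converge. This proves \eqref{entropy} for all but countably many $k$. All its terms are left-continuous in $k$, so it holds for every $k$.
\end{proof}

\section{Uniqueness of entropy solutions}\label{S4}
In this section Assumption~\ref{assE} holds. We call a triple $(v,F,g)$ \emph{admissible} if
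\[
v\in L^\infty(\Omega_T)\cap L^1(0,T;W_0^{1,1}(\Omega)),\quad\nabla v\in\Lp,\quad F\in\Lq,\quad g\in L^1(\Omega_T),
\]
and $\p_tv=\DIV F+g$ in distributions. Then $v$ has a weakly$^*$ continuous representative $[0,T]\to L^\infty(\Omega)$, which we always use. It satisfies
\begin{equation}\label{slice}
\int(v(t)-v(s))\varphi=\int_s^t\!\!\int(g\varphi-F\cdot\nabla\varphi),\qquad0\le s\le t\le T,
\end{equation}
for $\varphi\in C_c^\infty(\Omega)$. By weak$^*$ approximation in $W^{1,\infty}$, this extends to all Lipschitz $\varphi$ vanishing on $\p\Omega$. The key fact is the energy equality.

\begin{prop}\label{propEE}
Every admissible triple satisfies, for all $0\le s\le t\le T$,
\begin{equation}\label{EE}
\frac12\int v(t)^2-\frac12\int v(s)^2=\int_s^t\!\!\int(gv-F\cdot\nabla v).
\end{equation}
In particular, $v\in C([0,T];L^2(\Omega))$.
\end{prop}
We prove it in Steps 1--3, and deduce uniqueness in Steps 4 and 5.

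\subsection{Step 1: removal of the boundary}
Let $\psi_i$ be finitely many smooth functions with small supports and $\sum\psi_i^2=1$ on $\overline\Omega$. The triples $(\psi_iv,\psi_iF,\psi_ig-F\cdot\nabla\psi_i)$ are admissible, and their identities \eqref{EE} add up to the one for $(v,F,g)$. So we may assume that $v,F,g$ vanish outside a small ball, and we extend them by zero. The ball is either compactly contained in $\Omega$, or centred at a boundary point near which $\Omega=\{x_d>\Gamma(x')\}$ with $\Gamma$ Lipschitz.

In the second case, $R(x):=(x',2\Gamma(x')-x_d)$ is a bi-Lipschitz, measure preserving involution. Put
\[
\tilde v:=v-v\circ R,\qquad\tilde F:=F-(DR\,F)\circ R,\qquad\tilde g:=g-g\circ R,
\]
and extend $p$ across the graph by $p\circ R$. For any Lipschitz $\varphi$ on $\R^d$, the function $\varphi-\varphi\circ R$ vanishes on the graph. Using it in \eqref{slice} and changing variables, we get \eqref{slice} for $(\tilde v,\tilde F,\tilde g)$ and $\varphi$. Each term of \eqref{EE} for the new triple is twice the term for the old one. Near the support of $\tilde v$, the extended exponent has modulus $\omega(Lr)$ for some $L\ge1$. This modulus again satisfies \eqref{osgood}, by the substitution $r\mapsto r/L$.

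We may therefore assume the following. The functions $v,F,g$ are supported in a fixed compact subset of an open set $U\subset\R^d$, and Assumption~\ref{assE} holds on $U$. Identity \eqref{slice} holds for all Lipschitz $\varphi$ on $\R^d$. By homogeneity, $|v|\le1$.

\subsection{Step 2: a truncated energy equality}
Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\chi\ge0$ and $\sum_{a\in\mathbb Z^d}\chi(\cdot-a)^2=1$. By rescaling, for each $j\in\N$ we obtain a family $\mathcal Q_j$ of cubes of diameter $2^{-j}$, with overlap at most $2^d$, and functions $\chi_Q\in C_c^\infty(Q)$ such that
\[
\sum_{Q\in\mathcal Q_j}\chi_Q^2=1,\qquad|\nabla\chi_Q|\le\lambda_j:=C_d2^j,\qquad C_d\ge1 .
\]
Let $K_j$ be the set of $8\sqrt d\,\lambda_j$-Lipschitz functions in $L^2(\R^d)$, and let $P_j$ be the $L^2$-projection onto $K_j$. For compactly supported $y$ with $|y|\le1$ define
\begin{align*}
\Pi_jy&:=\sum_{Q\in\mathcal Q_j}\chi_QP_j(\chi_Qy),\\
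J_j(y)&:=\sum_{Q\in\mathcal Q_j}\max_{\varphi\in K_j}\int\Big(\chi_Qy\varphi-\frac{\varphi^2}2\Big)=\frac12\int y^2-\frac12\sum_{Q\in\mathcal Q_j}\dist_{L^2}(\chi_Qy,K_j)^2 .
\end{align*}
By Lemma~\ref{lemP}, $|\Pi_jy|\le C$ and $|\nabla\Pi_jy|\le C\lambda_j$. The maxima are attained at $\varphi=P_j(\chi_Qy)$, and therefore
\begin{equation}\label{subgrad}
J_j(\hat y)-J_j(y)\ge\int(\hat y-y)\,\Pi_jy .
\end{equation}
If $\varphi\in C_c^\infty(\R^d)$ and $|\varphi|\le1$, then for large $j$ all the functions $\chi_Q\varphi$ lie in $K_j$. The sum of squared distances is then at most $\|y-\varphi\|_2^2$. Hence
\begin{equation}\label{Jlim}
J_j(y)\to\frac12\int y^2\qquad\text{as }j\to\infty .
\end{equation}

We use \eqref{subgrad} for the pair $v(s),v(t)$ in both orders, together with \eqref{slice}. This gives
\[
|J_j(v(t))-J_j(v(s))|\le C\lambda_j\int_s^t\!\!\int(|F|+|g|),
\]
so $J_j(v(\cdot))$ is absolutely continuous. Let $s\in(0,T)$ be a point where it is differentiable, which is also a Lebesgue point of $t\mapsto(F(t),g(t))\in L^1(\R^d)$. By \eqref{subgrad}, the function $t\mapsto J_j(v(t))-\int v(t)\Pi_jv(s)$ has a minimum at $t=s$, so its derivative vanishes there. By \eqref{slice}, the derivative of $J_j(v(\cdot))$ at $s$ is $\int(g\Pi_jv-F\cdot\nabla\Pi_jv)(s)$. Thus, for all $s\le t$,
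\begin{equation}\label{EEj}
J_j(v(t))-J_j(v(s))=\int_s^t\!\!\int(g\,\Pi_jv-F\cdot\nabla\Pi_jv).
\end{equation}

\subsection{Step 3: choice of the truncation levels}
For $Q\in\mathcal Q_j$ let
\[
E_Q(t):=Q\cap\{P_j(\chi_Qv(t))\ne\chi_Qv(t)\},\qquad E_j:=\Big\{(t,x):x\in\bigcup_{Q\in\mathcal Q_j}E_Q(t)\Big\}.
\]
Since $|\nabla(\chi_Qv)|\le(|\nabla v|+\lambda_j)\one_Q$, Lemma~\ref{lemP} gives for a.e. $t$
\begin{equation}\label{bad}
|E_Q(t)|\le\frac C{\lambda_j}\int_{Q\cap\{|\nabla v(t)|>\lambda_j\}}|\nabla v(t)| .
\end{equation}
In particular $|E_j|\to0$. Almost everywhere outside $E_j$ we have $\Pi_jv=v$, and hence $\nabla\Pi_jv=\nabla v$. So the right-hand sides of \eqref{EE} and \eqref{EEj} differ by at most
\[
\int_{E_j}\big(C|g|+|F||\nabla v|\big)+C\lambda_j\int_{E_j}|F| .
\]
The first integral tends to $0$. By \eqref{Jlim}, Proposition~\ref{propEE} follows once we show
\begin{equation}\label{goal}
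\liminf_{j\to\infty}\lambda_j\int_{E_j}|F|=0 .
\end{equation}

Put $\omega_j:=\omega(2^{-j})$ and $\kappa_j:=2^{-j\omega_j/\pmin}$. Condition \eqref{osgood} forces $\omega_j\to0$. It also gives $\sum\kappa_j=\infty$, because $r^{\omega(r)/\pmin}\le C\kappa_j$ on $[2^{-j},2^{1-j}]$. From now on $j$ is so large that $\omega_j\le\frac12$ and that all cubes of $\mathcal Q_j$ meeting the support of $v$ lie in $U$. For the other cubes $E_Q(t)$ is empty. Set
\[
N:=\sum_j\kappa_j\lambda_j\one_{E_j}.
\]
We have $\kappa_{j+1}\lambda_{j+1}\ge\sqrt2\,\kappa_j\lambda_j$, so $N\le C\sup_j\kappa_j\lambda_j\one_{E_j}$. For $x,y$ in one cube of $\mathcal Q_j$,
\[
(\kappa_j\lambda_j)^{p(t,x)}\le\kappa_j^{\pmin}\lambda_j^{\omega_j}\lambda_j^{p(t,y)}\le C\lambda_j^{p(t,y)} .
\]
Combining this with \eqref{bad}, and summing a geometric series, we obtain
\[
\int N^p\le C\sum_j\int_{E_j}(\kappa_j\lambda_j)^p\le C\int|\nabla v|\sum_{j:\,\lambda_j<|\nabla v|}\lambda_j^{p-1}\le C\int|\nabla v|^p<\infty .
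\]
Therefore
\[
\sum_j\kappa_j\Big(\lambda_j\int_{E_j}|F|\Big)=\int N|F|\le\int\big(N^p+|F|^{p'}\big)<\infty .
\]
Since $\sum\kappa_j=\infty$, this proves \eqref{goal} and Proposition~\ref{propEE}.

\subsection{Step 4: approximation by smooth functions}
\begin{lem}\label{lemdense}
Let $(v,F,g)$ be admissible. There are uniformly bounded $\phi_n\in C_c^\infty(\R\times\Omega)$ and fields $\Phi_n\in C_c^\infty(\R^{d+1};\R^d)$ such that $\phi_n\to v$ a.e. in $\Omega_T$ and
\[
\big(\phi_n,\nabla\phi_n,\Phi_n,\p_t\phi_n-\DIV\Phi_n,\phi_n(0)\big)\to\big(v,\nabla v,F,g,v(0)\big)
\]
in $L^1(\Omega_T)\times\Lp\times\Lq\times L^1(\Omega_T)\times L^1(\Omega)$.
\end{lem}
\begin{proof}
We first ignore the uniform bound and use the Hahn--Banach theorem. Let
\[
(\hat g,\hat F,H,w,w_0)\in L^\infty(\Omega_T)\times\Lq\times\Lp\times L^\infty(\Omega_T)\times L^\infty(\Omega)
\]
satisfy
\[
\int_{\Omega_T}\big(\hat g\phi+\hat F\cdot\nabla\phi+H\cdot\Phi+w(\p_t\phi-\DIV\Phi)\big)+\int_\Omega w_0\phi(0)=0
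\]
for all $\phi\in C_c^\infty(\R\times\Omega)$ and $\Phi\in C_c^\infty(\R^{d+1};\R^d)$. Taking $\phi=0$, we see that the zero extension of $w$ has spatial gradient $-H\one_{\Omega_T}$. As $\Omega$ is Lipschitz, $w\in L^1(0,T;W_0^{1,1}(\Omega))$. Taking $\Phi=0$, we see that $(w,-\hat F,\hat g)$ is admissible, with $w(0)=w_0$ and $w(T)=0$. We apply \eqref{EE} on $[0,T]$ to $v+w$ and to $v-w$, and subtract. The result is
\[
\int_{\Omega_T}\big(\hat gv+\hat F\cdot\nabla v+H\cdot F+wg\big)+\int_\Omega w_0v(0)=0 .
\]
So a sequence with the stated norm convergence exists. After passing to a subsequence, $\phi_n\to v$ a.e.

Now take $S=S_m$ as in \eqref{renorm}, with $m>\|v\|_\infty$. Replace $\phi_n$ by $S(\phi_n)$ and $\Phi_n$ by $S'(\phi_n)\Phi_n$. The fourth component becomes
\[
S'(\phi_n)(\p_t\phi_n-\DIV\Phi_n)-S''(\phi_n)\Phi_n\cdot\nabla\phi_n .
\]
Here $S'(\phi_n)\to1$ and $S''(\phi_n)\to0$ boundedly a.e., and $\Phi_n\cdot\nabla\phi_n$ converges in $L^1(\Omega_T)$. Hence all the convergences are preserved.
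\end{proof}

\subsection{Step 5: conclusion}
Let $u$ be any entropy solution with data $f,u_0$. Let $g,v_0$ be bounded data, and let $v$ be the solution from Remark~\ref{rembdd}. Then $(v,A(\nabla v),g)$ is admissible and $v(0)=v_0$. Take $\phi_n,\Phi_n$ from Lemma~\ref{lemdense}, and put $g_n:=\p_t\phi_n-\DIV\Phi_n$. After a cut-off near $T$, we may use $\phi_n$ in \eqref{entropy}. For a.e. $t$ this gives
\begin{multline*}
\int_\Omega G_k(u(t)-\phi_n(t))+\int_0^t\!\!\int_\Omega(A(\nabla u)-\Phi_n)\cdot\nabla T_k(u-\phi_n)\\
\le k\|u_0-\phi_n(0)\|_1+k\int_0^t\|f-g_n\|_1 .
\end{multline*}
In the second term $u$ may be replaced by $T_L(u)$, where $L>k+\sup_n\|\phi_n\|_\infty$. Since $\nabla(T_L(u)-v)=0$ a.e. on $\{|u-v|=k\}$, we have $\nabla T_k(u-\phi_n)\to\nabla T_k(u-v)$ in $\Lp$. So the second term tends to
\[
\int_0^t\!\!\int_\Omega(A(\nabla u)-A(\nabla v))\cdot\nabla T_k(u-v)\ge0 .
\]
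We let $n\to\infty$, divide by $k$, and let $k\to0$ along a sequence. By \eqref{Gk},
\[
\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1+\int_0^t\|f-g\|_1\qquad\text{for a.e. }t .
\]
Now let $(g,v_0)\to(f,u_0)$ in $L^1$. Each $v$ lies in $C([0,T];L^2(\Omega))$, so $u\in C([0,T];L^1(\Omega))$. The same estimate holds for any entropy solution $\hat u$ with data $\hat f,\hat u_0$, with the same functions $v$. The triangle inequality then gives \eqref{contraction}, and in particular uniqueness. Theorem~\ref{thmE} is proved.

\section{Optimality of the assumptions}\label{S5}
Let $d\ge2$ and $\nabla^\perp:=(-\p_2,\p_1,0,\dots,0)$. For the operator \eqref{model}, the constant in \eqref{young} depends only on $\pmin$ and $\pmax$.

By \eqref{young}, solutions stay close to any smooth $v$ with $\p_tv=\DIV F$ for which $\int(|\nabla v|^p+|F|^{p'})$ is small. We make this integral small by placing $\nabla v$ and most of $F$ in alternating thin layers. The exponent is low in the first family of layers and high in the second.

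\subsection{Imitation of a transport equation}
\begin{lem}\label{lemlam}
Let $p_1\in[\pmin,\pmax]$ and $\tau,\eta\in(0,1]$. Let $w,\psi$ be smooth on $[0,1]\times\R^d$, with $w$ compactly supported in $[0,1]\times\Omega$ and
\[
\p_sw+\nabla^\perp\psi\cdot\nabla w=0 .
\]
Assume that $|\supp w(s)|\le V$ for all $s$, and that on $\supp w$
\[
|\nabla w|\le L_1,\qquad|\psi||\nabla w|\le L_2,\qquad|\nabla\psi|\le L_3 .
\]
Then there are smooth $v,F,p$ on $[0,\tau]\times\R^d$ with $\p_tv=\DIV F$ and the following properties, where $C=C(\pmin,\pmax)$.
\begin{enumerate}[label=(\alph*)]
\item $v(t)=\beta(w(t/\tau))$, where $\beta(0)=0$, $0\le\beta'\le C$ and $|\beta(y)-y|\le\eta$.
\item $\pmin\le p\le p_1$ and $|\nabla p|\le C(p_1-\pmin)L_1/\eta$.
\item $\displaystyle\mathcal E:=\int_0^\tau\!\!\int_\Omega\big(|\nabla v|^p+|F|^{p'}\big)\le C\tau V\Big(1+L_1^{\pmin}+\Big(\frac{L_2}\tau\Big)^{p_1'}+\Big(\frac{\eta L_3}\tau\Big)^{\pmin'}\Big)$.
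\end{enumerate}
\end{lem}
\begin{proof}
Fix smooth $1$-periodic functions $a,b\ge0$ with mean $1$ and disjoint supports. Fix a smooth $1$-periodic $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $\supp a$ and $\vartheta=0$ on $\supp b$. Put
\[
\alpha(y):=\int_0^ya(\cdot/\eta),\qquad\beta(y):=\int_0^yb(\cdot/\eta).
\]
Both functions differ from the identity by at most $\eta$. With $w$ and $\psi$ evaluated at $s=t/\tau$, define
\begin{gather*}
v:=\beta(w),\qquad p:=\pmin+(p_1-\pmin)\,\vartheta(w/\eta),\\
\tau F:=\psi\,\nabla^\perp[\alpha(w)]+(\alpha(w)-\beta(w))\nabla^\perp\psi .
\end{gather*}
For any smooth $\varphi$ we have $\DIV(\psi\nabla^\perp\varphi)=-\DIV(\varphi\nabla^\perp\psi)$. Hence
\[
\tau\DIV F=-\DIV(\beta(w)\nabla^\perp\psi)=\tau\,\p_tv .
\]
Properties (a) and (b) are clear. Both $\nabla v$ and $F$ vanish outside $\supp w$. Where $\nabla v\ne0$, we have $p=\pmin$. The first term of $\tau F$ is bounded by $CL_2$, and $p=p_1$ where it is non-zero. The second term is bounded by $2\eta L_3$, and $p'\le\pmin'$ everywhere. This gives (c).
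\end{proof}

\subsection{Non-uniqueness}
\begin{proof}[Proof of Theorem~\ref{thmS}(i)]
\emph{The flow.} Take $\rho_n,b_n$ from Theorem~\ref{thmACM}, and write $b_n=\nabla^\perp\psi_n$ with $\psi_n$ compactly supported. Since $b_n$ is tangent to the grid lines, $\psi_n$ vanishes on them, and so $|\psi_n|\le C5^{-2n}$. If $d>2$, we multiply $\rho_n$ by a fixed cut-off function of $(x_3,\dots,x_d)$. After a fixed translation, dilation and normalization, we obtain pairs $w_n,\psi_n$ to which Lemma~\ref{lemlam} applies with
\[
V=|\Omega|,\qquad L_1=C5^n,\qquad L_2=L_3=C5^{-n}.
\]
They satisfy $w_n(1)=w_{n+1}(0)$, $|w_n|\le C$ and $\|w_n(s)\|_2=1$. Moreover, $w_n(s)\rightharpoonup0$ in $L^2(\Omega)$ as $n\to\infty$, uniformly in $s$.

\emph{The parameters.} With a large constant $C_1$, put
\begin{gather*}
r_n:=\frac1{C_1n^25^n},\qquad\gamma_n:=\min\Big\{\omega(r_n),\ \frac{2\pmin\log_5n}n\Big\},\\
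\kappa_n:=5^{-n\gamma_n/(\pmin+\gamma_n)},\qquad\tau_n:=\kappa_n5^{-n\pmin}.
\end{gather*}
Then $\kappa_n\ge n^{-2}$. Since $n\gamma_n^2$ and $\gamma_n\log n$ are bounded,
\[
\kappa_n\le C5^{-n\gamma_n/\pmin}\le Cn^{-2}+Cr_n^{\omega(r_n)/\pmin}\le Cn^{-2}+C\int_{r_n/5}^{r_n}r^{\omega(r)/\pmin}\,\frac{\diff r}r .
\]
The intervals $(r_n/5,r_n)$ are disjoint and \eqref{osgood} fails. Hence $\sum\kappa_n<\infty$.

For $n\ge n_0$, with $n_0$ large, we apply Lemma~\ref{lemlam} to $w_n,\psi_n$ with $p_1=\pmin+\gamma_n$, $\tau=\tau_n$ and $\eta=n^{-2}$. Denote the result by $v_n,F_n,p_n,\mathcal E_n$. Our choices give
\[
(5^{-n}/\tau_n)^{p_1'}=5^{n\pmin},\qquad(\eta5^{-n}/\tau_n)^{\pmin'}\le5^{n\pmin},
\]
and so $\mathcal E_n\le C\kappa_n$. If $C_1$ is large, then (b) and the concavity and monotonicity of $\omega$ give
\[
|p_n(t,x)-p_n(t,y)|\le\omega(r_n)\min\{1,|x-y|/r_n\}\le\omega(|x-y|).
\]

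Let $t_n:=\sum_{n_0\le j<n}\tau_j$ and $t_*:=\lim t_n$. For large $n_0$ we have $2t_*<T$. Shift $v_n,F_n,p_n$ to $[t_n,t_{n+1}]$. On $[t_n,t_{n+1})$ set
\[
p:=p_n,\qquad w(t):=w_n\big((t-t_n)/\tau_n\big).
\]
Extend $p$ and $w$ to $(t_*,2t_*]$ by even reflection about $t_*$, and set $p:=\pmin$ at all remaining times. Then $p$ satisfies \eqref{bounds} and \eqref{modulus}. Let $u_0:=w(0)$.

\emph{The first solution.} For $N>n_0$, let $u^N$ solve \eqref{approx} with
\[
f^N=0,\qquad u_0^N=u_0,\qquad I_N=[t_N,2t_*-t_N],\qquad\eps_N=5^{-2qN}.
\]
Then $|u^N|\le C$. Note that $-|\xi|^{q-2}\xi\cdot(\xi-\zeta)\le|\zeta|^q$. With \eqref{young}, on $[t_n,t_{n+1}]$ for $n<N$ we obtain
\begin{align*}
\frac12\frac{\diff}{\diff t}\|u^N-v_n\|_2^2&=\int_\Omega(F_n-B^N)\cdot\nabla(u^N-v_n)\\
&\le C\int_\Omega\big(1+|\nabla v_n|^p+|F_n|^{p'}\big)+C\eps_N5^{qN}.
\end{align*}
Also $|v_n-w|\le n^{-2}\le\kappa_n$, so $\|u^N-v_n\|_2^2$ and $\|u^N-w\|_2^2$ differ by at most $C\kappa_n$. Thus $\|u^N-w\|_2^2$ increases by at most $C\kappa_n$ on $[t_n,t_{n+1}]$. The same holds on the reflected interval, where we use $v_n(2t_*-t)$ and $-F_n(2t_*-t)$.

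On $I_N$ only the viscous term acts. There we compare $u^N$ with the fixed function $w(t_N)=w(2t_*-t_N)$, and the squared distance increases by at most $C\eps_N5^{qN}$. Altogether,
\[
\|u^N(t)-w(t)\|_2^2\le C\sum_{n\ge n_0}\kappa_n+C5^{-qN}\qquad\text{for }t\in[0,2t_*]\setminus I_N,
\]
with $C$ independent of $n_0$ and $N$. Fix $n_0$ so that the first term is at most $1/16$. By Proposition~\ref{propE}, a subsequence of $u^N$ converges a.e. to a bounded entropy solution $u$, and
\begin{equation}\label{close}
\|u(t)-w(t)\|_2\le\tfrac14,\quad\text{hence}\quad\|u(t)\|_2\ge\tfrac34,\qquad\text{for a.e. }t\in(0,2t_*).
\end{equation}

\emph{The second solution.} Choose times $s_j\uparrow t_*$ at which \eqref{close} holds and \eqref{entropy} holds for all $k,\phi$, and such that $u(s_j)\to u_*$ weakly$^*$ in $L^\infty(\Omega)$. Since $w(s_j)\rightharpoonup0$, we have $\|u_*\|_2\le\frac14$. By the convexity of $G_k$, inequality \eqref{entropy} holds at $t=t_*$ with $u_*$ in place of $u(t)$.

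Let $\hat u:=u$ on $(0,t_*)$. On $(t_*,T)$, let $\hat u$ be a bounded entropy solution with initial value $u_*$, as provided by Section~\ref{S3}. Adding the entropy inequalities on $(0,t_*)$ and $(t_*,t)$ shows that $\hat u$ is an entropy solution on $(0,T)$. The inequality on $(t_*,t)$, with $\phi=0$ and large $k$, gives $\|\hat u(t)\|_2\le\frac14$ for a.e. $t>t_*$. By \eqref{close}, $\hat u\ne u$.

\emph{No continuous solution.} On each interval $(0,t_n)$, the exponent is Lipschitz in $x$ uniformly in $t$. By Theorem~\ref{thmE}(ii), every entropy solution equals $u$ on $(0,t_*)$. Suppose that one of them is continuous in $L^1(\Omega)$. As $u$ is bounded, $u(t)$ then has a strong limit in $L^2(\Omega)$ as $t\uparrow t_*$. By \eqref{close} and $w(t)\rightharpoonup0$, the norm of this limit is both at least $\frac34$ and at most $\frac14$. This is a contradiction.
\end{proof}

\subsection{Entropy solutions which are not weak solutions}
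Here we move small concentrated masses over very long distances.

\begin{proof}[Proof of Theorem~\ref{thmS}(ii)]
We may assume that $B_{3R}(0)\subset\Omega$. By the hypothesis on $\pmax$, there is $\mu$ with
\[
\max\{0,(d+1)\pmin-2d\}<\mu<d(\pmax-2).
\]
Fix $0\le\varrho\in C_c^\infty(B_1)$ with $\int\varrho=1$. For $n\in\N$ and small $r<R$, let $m_n:=1/n!$ and
\begin{gather*}
X(s):=R\cos(2\pi n!\,s),\qquad\psi(s,x):=-X'(s)x_2,\\
w(s,x):=m_nr^{-d}\varrho\big((x-X(s)e_1)/r\big).
\end{gather*}
Lemma~\ref{lemlam} applies with $V=|B_r|$, $L_1=C_nr^{-d-1}$, $L_2=C_nr^{-d}$ and $L_3=C_n$. We take $p_1=\pmax$ and $\tau=\eta=r^\mu$. Then
\[
r^d\mathcal E\le C_n\big(r^{\mu+2d-(d+1)\pmin}+r^{d-(d+\mu)/(\pmax-1)}\big)\to0\qquad\text{as }r\to0 .
\]
Fix $r=r_n$ so small that the resulting $\tau_n,v_n,F_n,p_n,\mathcal E_n$ satisfy
\[
\tau_n<2^{-n-1}T,\qquad|B_{r_n}|(1+\mathcal E_n)\le m_n^2/n^2 .
\]
The functions $v_n(t)\ge0$ are translates of one another. Their common integral $\tilde m_n$ satisfies $|\tilde m_n-m_n|\le|B_{r_n}|\le m_n/n$. Hence $\sum_{j>n}\tilde m_j\le2m_n/n$.

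Shift $v_n,F_n,p_n$ to the disjoint intervals $J_n:=[2^{-n}T,2^{-n}T+\tau_n]$. Let $\zeta_n(t)$ be smooth and non-decreasing, equal to $0$ before $J_n$ and to $1$ from the midpoint of $J_n$ on. Set
\[
p:=p_n,\quad f:=\zeta_n'v_n\quad\text{on }J_n,\qquad\qquad p:=\pmin,\quad f:=0\quad\text{elsewhere}.
\]
Then $\|f\|_1=\sum\tilde m_n<\infty$.

Let $u$ be an entropy solution with $u_0=0$. Use \eqref{entropy} with a test function $\phi$ that vanishes before $J_n$ and equals $\zeta_nv_n$ on $J_n$. On $J_n$ we have $f-\p_t\phi=-\DIV(\zeta_nF_n)$. So, by \eqref{young}, for a.e. $t$ in the second half of $J_n$,
\[
\int_\Omega G_k(u(t)-v_n(t))\le k\sum_{j>n}\tilde m_j+C(1+\mathcal E_n).
\]
Let $B$ be the ball of radius $r_n$ that carries $v_n(t)$, and choose $k:=m_n/(n|B|)$. By \eqref{Gk},
\[
\int_B|u(t)-v_n(t)|\le Cm_n/n .
\]
On the other hand, \eqref{entropy} with $\phi=0$ and $k\to0$ gives $\|u(t)\|_1\le\sum_{j\ge n}\tilde m_j$. So the mass of $|u(t)|$ outside $B$ is also at most $Cm_n/n$.

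Take $\varphi\in C_c^\infty(\Omega)$ with $\varphi(x)=x_1$ on $B_{2R}$, and write $t=2^{-n}T+s\tau_n$. As $n\to\infty$,
\[
\int_\Omega u(t)\varphi=m_n\big(R\cos(2\pi n!\,s)+o(1)\big),
\]
uniformly for a.e. $s\in(\frac12,1)$. Hence the essential variation of $t\mapsto\int u(t)\varphi$ on $J_n$ is at least $R$ for all large $n$, and on $(0,T)$ it is infinite. For a weak solution, \eqref{weak} shows that this function belongs to $W^{1,1}(0,T)$. So $u$ is not a weak solution.
\end{proof}

\appendix
\section{Variable exponent spaces}\label{ApA}
Let $p$ be measurable and satisfy \eqref{bounds}. The space $\Lp$ consists of the measurable scalar or vector functions $\xi$ on $\Omega_T$ with $\int|\xi|^p<\infty$. Its norm is $\inf\{\lambda>0:\int|\xi/\lambda|^p\le1\}$. We use the following facts from \cite{DHHR}, none of which needs continuity of $p$. The space $\Lp$ is a reflexive Banach space, and its dual is $\Lq$ under the integral pairing. The H\"older inequality holds with constant $2$. Finally, $\xi_n\to\xi$ in $\Lp$ if and only if $\int|\xi_n-\xi|^p\to0$.

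\section{Auxiliary results}\label{ApB}
The first statement is the fundamental theorem on Young measures, applied to the pairs $(\chi_n,\xi^n)$.

\begin{lem}[\cite{Ba,Pe}]\label{lemYM}
Let $\xi^n:\Omega_T\to\R^d$ be measurable, with
\[
\lim_{L\to\infty}\limsup_{n\to\infty}|\{|\xi^n|>L\}|=0 .
\]
Then there are a subsequence and a measurable family of probability measures $(\nu_z)_{z\in\Omega_T}$ on $\R^d$ with the following property. Let $\Psi(z,\xi)$ be a Carath\'eodory function, and let the measurable weights $0\le\chi_n\le C$ converge a.e. to $\chi$. Write $\bar\Psi(z):=\int\chi(z)\Psi(z,\xi)\diff\nu_z(\xi)$.
\begin{enumerate}[label=(\alph*)]
\item If $\Psi$ is bounded below, then $\liminf_n\int_{\Omega_T}\chi_n\Psi(\cdot,\xi^n)\ge\int_{\Omega_T}\bar\Psi$.
\item If $\chi_n\Psi(\cdot,\xi^n)$ is equi-integrable, it converges to $\bar\Psi$ weakly in $L^1(\Omega_T)$.
\end{enumerate}
\end{lem}

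\begin{thm}[{\cite[Section 8]{ACM}, in the form of \cite[Theorem 4.1]{BDL}}]\label{thmACM}
For $n\in\N$ there are smooth functions $\rho_n$ and smooth divergence-free fields $b_n$ on $[0,1]\times\R^2$, supported in space in a compact subset of $(0,1)^2$, such that
\begin{gather*}
\p_s\rho_n+b_n\cdot\nabla\rho_n=0,\qquad\rho_n(1)=\rho_{n+1}(0),\qquad\|\rho_n(s)\|_2=1,\\
|\rho_n|\le C,\qquad|\nabla\rho_n|\le C5^n,\qquad|b_n|\le C5^{-n}.
\end{gather*}
On each square of the grid with vertices in $\frac125^{-n}\mathbb Z^2$, the function $\rho_n(s)$ has mean zero and $b_n(s)$ is tangent to the boundary.
\end{thm}

The last lemma says that the projection onto Lipschitz functions satisfies the same estimate as the classical Lipschitz truncation. Comparing a solution with its translates, as in the second half of the proof, is a standard technique for variational problems with gradient constraints; compare \cite{BS}.

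\begin{lem}\label{lemP}
Let $K$ be the closed convex set of $\lambda$-Lipschitz functions in $L^2(\R^d)$, and let $P$ be the $L^2$-projection onto $K$. For $w\in L^2(\R^d)\cap L^\infty(\R^d)$ we have $\|Pw\|_\infty\le\|w\|_\infty$. If also $w\in W^{1,1}(\R^d)$, then
\[
|\{Pw\ne w\}|\le\frac{C(d)}\lambda\int_{\{|\nabla w|>\lambda/(4\sqrt d)\}}|\nabla w| .
\]
\end{lem}
\begin{proof}
Let $y:=Pw$. Truncating $y$ at height $\|w\|_\infty$ keeps it in $K$ and does not increase its distance to $w$. This proves the first claim. The projection satisfies
\begin{equation}\label{VI}
\int(w-y)(\hat y-y)\le0\qquad\text{for all }\hat y\in K .
\end{equation}

We first show that $|\nabla y|=\lambda$ a.e. on $\{y\ne w\}$. Suppose that $x_0$ is a Lebesgue point of $w-y$ with $(w-y)(x_0)>0$, and that $y$ is differentiable at $x_0$ with $|\nabla y(x_0)|<\lambda$. The function
\[
\rho(x):=\lambda|x-x_0|+y(x)-y(x_0)
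\]
is non-decreasing along rays from $x_0$. It satisfies $0\le\rho\le2\lambda|x-x_0|$, and $\rho\ge c_1|x-x_0|$ near $x_0$ for some $c_1>0$. So, for small $\eps$, the function $(\eps-\rho)_+$ is bounded by $\eps$, vanishes outside $B_{\eps/c_1}(x_0)$, and has integral at least $c_2\eps^{d+1}$. Moreover,
\[
\hat y:=y+(\eps-\rho)_+=\max\{y,\ y(x_0)+\eps-\lambda|\cdot-x_0|\}\in K .
\]
The left-hand side of \eqref{VI} is then at least $c_2(w-y)(x_0)\eps^{d+1}-o(\eps^{d+1})$, which is positive for small $\eps$. This is a contradiction. The case $(w-y)(x_0)<0$ is symmetric.

It remains to estimate $|\{|\nabla y|=\lambda\}|$. Let $a:=\lambda/(2\sqrt d)$. Let $b$ be the odd function equal to $0$ on $[0,a]$, equal to $1$ on $[2a,\infty)$, and affine in between. For $s>0$ and a coordinate direction $e_i$, put
\[
y_s:=y(\cdot+se_i),\qquad D_sy:=(y_s-y)/s,\qquad\varphi:=as\,b(D_sy).
\]
The function $\varphi$ is a non-decreasing $1$-Lipschitz function of $y_s-y$. Hence the gradients of $y+\varphi$ and $y_s-\varphi$ are convex combinations of $\nabla y$ and $\nabla y_s$, and both functions lie in $K$. Also, $y_s$ is the projection of $w(\cdot+se_i)$. We use $y+\varphi$ in \eqref{VI}, use $y_s-\varphi$ in the translated inequality, and add. This gives
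\[
\int D_sy\;b(D_sy)\le\int D_sw\;b(D_sy).
\]
As $s\to0$, we have $D_sy\to\p_iy$ a.e. and $D_sw\to\p_iw$ in $L^1(\R^d)$. By the Fatou lemma,
\[
a\int|b(\p_iy)|\le\int|\nabla w||b(\p_iy)|\le\frac a2\int|b(\p_iy)|+\int_{\{|\nabla w|>a/2\}}|\nabla w| .
\]
The middle integral is finite, so we may absorb the first term on the right. Thus
\[
|\{|\p_iy|\ge2a\}|\le\frac2a\int_{\{|\nabla w|>a/2\}}|\nabla w| .
\]
Where $|\nabla y|=\lambda$, some partial derivative satisfies $|\p_iy|\ge2a$. Summing over $i$ completes the proof.
\end{proof}

\end{document}
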